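# A short proof of the Fricker–Furman theorem on quasi-Fuchsian and negatively curved metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fricker and Furman proved that the orbit metric of a quasi-Fuchsian, non-Fuchsian surface group stays a definite Lipschitz distance away from all negatively curved Riemannian metrics on the surface. We give a short proof from the triangle inequality and a computation with $2\times2$ matrices. The computation applies to every discrete faithful representation. As a by-product, we answer their question about the gap in the opposite direction.

## 1. Introduction

Let $\Sigma$ be a closed orientable surface of genus at least two, and let $\Gamma=\pi_1(\Sigma)$. Let $\mathscr R$ be the space of negatively curved Riemannian metrics on $\Sigma$, up to isotopy and scaling. Let $\mathscr{QF}$ be the space of quasi-Fuchsian (faithful, convex cocompact) representations $\Gamma\to\mathrm{PSL}_2(\mathbb C)$, up to conjugacy. A discrete faithful representation is *Fuchsian* if it is conjugate into $\mathrm{PSL}_2(\mathbb R)$. Teichmüller space $\mathscr T$ appears in $\mathscr R$ as the hyperbolic metrics, and in $\mathscr{QF}$ as their holonomies, the Fuchsian representations.

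A metric $g\in\mathscr R$ gives an action of $\Gamma$ on $(\tilde\Sigma,\tilde g)$, and a representation $\sigma\in\mathscr{QF}$ gives an action on $\mathbb H^3$. Restricting the distance to an orbit gives left-invariant metrics $d_g$ and $d_\sigma$ on $\Gamma$. Write $\delta_g$ and $\delta_\sigma$ for their classes up to scaling and bounded additive error. The distance between two classes is

$$\rho_{\rm Lip}([d],[d'])=\log\inf\{K/k:\ k,K>0,\ \ kd-C\le d'\le Kd+C\text{ for some }C\}.$$

**Theorem A** (Fricker–Furman [FF]). *The sets $\{\delta_g:g\in\mathscr R\}$ and $\{\delta_\sigma:\sigma\in\mathscr{QF}\}$ meet exactly in the image of $\mathscr T$. Moreover, for every non-Fuchsian $\sigma\in\mathscr{QF}$ there is $\alpha_\sigma>0$ such that*

$$\rho_{\rm Lip}(\delta_\sigma,\delta_g)\ge\alpha_\sigma\qquad\text{for all }g\in\mathscr R.$$

Write $\ell_g(\gamma)$ and $\ell_\sigma(\gamma)$ for the translation length of $\gamma$ in the two actions:

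$$\ell(\gamma)=\inf_x d(x,\gamma x)=\lim_{n\to\infty} d(x,\gamma^nx)/n .$$

Each $\gamma\ne1$ acts on the circle $\partial\Gamma$ preserving orientation, with exactly two fixed points: an attracting point $\gamma^+$ and a repelling point $\gamma^-$. Nontrivial elements $a,b$ *cross* if $b^+$ and $b^-$ lie in different components of $\partial\Gamma\setminus\{a^+,a^-\}$. We deduce Theorem A from the following criterion.

**Theorem B.** *Let $\sigma:\Gamma\to\mathrm{PSL}_2(\mathbb C)$ be discrete and faithful. If*

$$\ell_\sigma(ab)\le\ell_\sigma(a)+\ell_\sigma(b)\quad\text{whenever $a$ and $b$ cross},\tag{1}$$

*then $\sigma$ is Fuchsian.*

The idea is that (1) makes the sequence $\ell_\sigma(a^nb)-n\ell_\sigma(a)$ monotone, whereas a non-real multiplier of $\sigma(a)$ makes it oscillate about its limit.

### Earlier work

Glorieux [G] asked whether a quasi-Fuchsian group must be Fuchsian if its marked length spectrum is proportional to that of a negatively curved surface. He settled the case of constant curvature. The only proof of Theorem A that I know of is the original one in [FF]. It has four parts:

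1. A reverse inequality $\ell_g(ab)>\ell_g(a)+\ell_g(b)$ for disjoint, aligned axes, proved by locating the axis of $ab$ and one of its translates.
2. A lemma of Vinberg, quoted to obtain a non-real trace.
3. An analysis of the spiralling of the limit curve, which produces limit points lying on a round circle in the wrong cyclic order.
4. An approximation of those points by the axes of two sequences of group elements, with a limiting argument in $\mathbb H^3$ using Gromov products.

Inequality (1) is one of the smoothing conditions in Martínez-Granado and Thurston's characterization of geodesic currents [MT]. They show that it is equivalent to the non-strict form of the reverse inequality for functionals that extend continuously to currents. For quasi-Fuchsian $\sigma$, Theorem B can therefore be extracted from [FF] and [MT].

### What is new

The proof below removes parts 1, 3 and 4 and uses a single trace equation in their place. The classical fact behind part 2 is proved in a few lines. We use no limit curve, no boundary map and no Gromov products, and we assume no result of [FF].

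Because the proof needs no convex cocompactness, it gives Theorem B for all discrete faithful representations. Section 5 uses this to answer the question left open in [FF]. That section plays no part in the proof of Theorem A.

Two ingredients are borrowed and reproved here. Lemma 1(ii) is the easy case of [FF, Theorem 2.1]. The eigenvalue expansion (3), with the nonvanishing of the matrix entries, appears in Bridgeman and Canary's work on simple length rigidity [BC, Lemma 2.2]. The new observation is that the first forces a sign in the second.

### Background used

Besides the basic properties of axes, we use the following textbook facts.

* **(F1)** The pairs $(\gamma^-,\gamma^+)$ are dense in $\partial\Gamma\times\partial\Gamma$, so every $a\neq1$ crosses some $b$. Commuting nontrivial elements of $\Gamma$ have the same fixed points.
* **(F2)** A matrix in $\mathrm{SL}_2(\mathbb C)$ with eigenvalues $\mu^{\pm1}$, $|\mu|\ge1$, has translation length $2\log|\mu|$. It is called *loxodromic* if $|\mu|>1$. Otherwise its trace is real.
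* **(F3)** In a discrete subgroup of $\mathrm{PSL}_2(\mathbb C)$, two loxodromics that share one fixed point share both, and hence commute. A discrete subgroup that is not virtually abelian contains a loxodromic. See [Bea, §5.1].

## 2. Crossing pairs

**Lemma 1.** *Suppose that $a$ and $b$ cross. Then:*

*(i) $a$ and $a^nb$ cross for all $n\geq 0$, and $a$ does not commute with $bab^{-1}$;*

*(ii) $\ell_g(ab)<\ell_g(a)+\ell_g(b)$ for every $g\in\mathscr R$.*

*Proof.* (i) Let $I\ni b^+$ and $J\ni b^-$ be the two open arcs with endpoints $a^\pm$. Since $b$ moves points towards $b^+$, we have $b(\bar I)\subset I$. Since $a$ preserves $I$, the element $c=a^nb$ also satisfies $c(\bar I)\subset I$. Taking complements gives $c^{-1}(\bar J)\subset J$. So $c$ is nontrivial and has one fixed point in $I$ and one in $J$, which means that $a$ and $c$ cross. The fixed points $b(a^\pm)$ of $bab^{-1}$ lie in $I$, so $bab^{-1}$ does not commute with $a$.

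(ii) The axes of $a$ and $b$ in the disc $(\tilde\Sigma,\tilde g)$ have linked endpoints, so they meet transversally at a point $x$. Since $ab$ sends $b^{-1}x$ to $ax$,

$$\ell_g(ab)\le d(b^{-1}x,ax)<d(b^{-1}x,x)+d(x,ax)=\ell_g(b)+\ell_g(a).\qquad\square$$

## 3. Proof of Theorem B

Let $G\subset\mathrm{SL}_2(\mathbb C)$ be the preimage of $\sigma(\Gamma)$. Take any $a$ with $\sigma(a)$ loxodromic, and choose $b$ crossing $a$. After a conjugation, $\sigma(a)$ and $\sigma(b)$ lift to

$$A=\begin{pmatrix}\lambda&0\\0&\lambda^{-1}\end{pmatrix},\quad|\lambda|>1,\qquad B=\begin{pmatrix}p&q\\r&s\end{pmatrix},\quad ps-qr=1.$$

No entry of $B$ is zero. Otherwise $B$ would send one of $0,\infty$ to one of $0,\infty$. Then $A$ and $BAB^{-1}$ would commute by (F3), contrary to Lemma 1(i) and faithfulness.

**Step 1: a sign condition.** Let $\mu_n$ be an eigenvalue of $A^nB$ with $|\mu_n|\ge1$, and put $u_n=\mu_n/(p\lambda^n)$. We have

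$$\mu_n+\mu_n^{-1}=\operatorname{tr}(A^nB)=p\lambda^n+s\lambda^{-n}.\tag{2}$$

Divide by $p\lambda^n$. Since $|\mu_n^{-1}|\le1$, this shows first that $u_n\to1$, and then that

$$u_n=1+\lambda^{-2n}\,\frac{ps-u_n^{-1}}{p^2}=1+\lambda^{-2n}\bigl(\kappa+o(1)\bigr),\qquad\kappa:=\frac{ps-1}{p^2}=\frac{qr}{p^2}\ne0.\tag{3}$$

By (1), applied to the crossing pairs $(a,a^nb)$, the sequence

$$\ell_\sigma(a^nb)-n\ell_\sigma(a)=2\log|pu_n|$$

is nonincreasing. As $u_n\to1$, it follows that $|u_n|\ge1$ for all $n\geq 0$. Put $\omega=|\lambda|^2/\lambda^2$. Then (3) gives

$$0\le|\lambda|^{2n}\bigl(|u_n|^2-1\bigr)=2\operatorname{Re}(\kappa\omega^n)+o(1).\tag{4}$$

**Step 2: all traces are real.** Suppose that $\omega=e^{i\theta}$ with $0<|\theta|<\pi$. The argument of $\kappa\omega^n$ moves round the circle in steps of size $|\theta|$, so infinitely often it is within $|\theta|/2$ of $\pi$. For those $n$,

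$$\operatorname{Re}(\kappa\omega^n)\le-|\kappa|\cos(\theta/2)<0,$$

which contradicts (4). Hence $\omega=\pm1$, that is, $\lambda^2$ is real.

Since $\sigma(a)$ was an arbitrary loxodromic, $(\operatorname{tr}M)^2$ is real for every $M\in G$. In particular, by (2),

$$p^2\lambda^{2n}+2ps+s^2\lambda^{-2n}\in\mathbb R\qquad\text{for all }n.$$

Taking imaginary parts and letting $n\to\infty$ shows that $p^2$ is real, and then that $ps$ is real. So $\kappa$ is real and nonzero, and (4) excludes $\omega=-1$ as well. Thus $\omega=1$ and $\lambda$ is real. Again $\sigma(a)$ was an arbitrary loxodromic, so every element of $G$ has real trace.

**Step 3: all matrices are real.** This step is classical. Conjugate by a diagonal matrix so that $r=1$; this does not change $A$. For $M=(m_{ij})\in G$, both

$$\operatorname{tr}M=m_{11}+m_{22}\qquad\text{and}\qquad\operatorname{tr}(AM)=\lambda m_{11}+\lambda^{-1}m_{22}$$

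are real. So every element of $G$ has real diagonal entries. In particular $p$, $s$ and $q=ps-1\neq0$ are real. The diagonal entries of $BM$ are $pm_{11}+qm_{21}$ and $m_{12}+sm_{22}$, so $m_{21}$ and $m_{12}$ are real too. Hence $G\subset\mathrm{SL}_2(\mathbb R)$. $\square$

## 4. Proof of Theorem A

Let $\sigma\in\mathscr{QF}$ be non-Fuchsian. By Theorem B there is a crossing pair $a,b$ with

$$\alpha_\sigma:=\log\frac{\ell_\sigma(ab)}{\ell_\sigma(a)+\ell_\sigma(b)}>0.$$

Let $g\in\mathscr R$, and suppose that $kd_g-C\le d_\sigma\le Kd_g+C$. Evaluating at $(1,\gamma^n)$, dividing by $n$ and letting $n\to\infty$ gives $k\ell_g\le\ell_\sigma\le K\ell_g$. By Lemma 1(ii),

$$\ell_\sigma(ab)\le K\ell_g(ab)\le K\bigl(\ell_g(a)+\ell_g(b)\bigr)\le\frac Kk\bigl(\ell_\sigma(a)+\ell_\sigma(b)\bigr).$$

Therefore $\rho_{\rm Lip}(\delta_\sigma,\delta_g)\ge\alpha_\sigma$.

In particular, $\delta_\sigma=\delta_g$ is possible only for Fuchsian $\sigma$. Conversely, a hyperbolic metric and its holonomy define the same class. So the two sets meet exactly in the image of $\mathscr T$. $\square$

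*Remark.* By the theorem of Otal and Croke [O, Cr], two negatively curved metrics on $\Sigma$ with the same function $\ell_g$ are isometric by a map isotopic to the identity. So, as in [FF], the equality $\delta_\sigma=\delta_g$ also forces $g$ to be the hyperbolic metric defined by $\sigma$, up to isotopy and scaling.

## 5. A by-product: the gap in the other direction

The following answers the question at the end of the introduction of [FF].

**Corollary C.** *For every $g\in\mathscr R\setminus\mathscr T$ there is $\beta_g>0$ such that $\rho_{\rm Lip}(\delta_\sigma,\delta_g)\ge\beta_g$ for all $\sigma\in\mathscr{QF}$.*

We use the Otal–Croke theorem and the following standard compactness theorem. Let $\sigma_j:\Gamma\to\mathrm{PSL}_2(\mathbb C)$ be discrete and faithful, with $\sup_j\ell_{\sigma_j}(\gamma)<\infty$ for each $\gamma$. Then, after conjugation, a subsequence converges pointwise [MS, Bes, P], and the limit is discrete and faithful [J].

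*Proof.* Suppose the corollary fails for $g$. Then there are $\sigma_j\in\mathscr{QF}$ and $k_j,K_j>0$ with

$$k_j\ell_g\le\ell_{\sigma_j}\le K_j\ell_g,\qquad K_j/k_j\to1.$$

Fix a crossing pair $a,b$. The pair $a,b^{-1}$ also crosses, so Lemma 1(ii) gives

$$L:=\max\{\ell_g(ab),\ell_g(ab^{-1})\}<\ell_g(a)+\ell_g(b).$$

By (F2), a matrix $M$ of translation length $\ell$ satisfies $2\sinh(\ell/2)\le|\operatorname{tr}M|\le2\cosh(\ell/2)$. Apply the identity $\operatorname{tr}X\operatorname{tr}Y=\operatorname{tr}(XY)+\operatorname{tr}(XY^{-1})$ to lifts of $\sigma_j(a)$ and $\sigma_j(b)$. It yields

$$\sinh\bigl(k_j\ell_g(a)/2\bigr)\,\sinh\bigl(k_j\ell_g(b)/2\bigr)\le\cosh(K_jL/2).$$

If $k_j\to\infty$ along a subsequence, taking logarithms and dividing by $k_j$ gives $\ell_g(a)+\ell_g(b)\le L$, which is false. So $k_j$ and $K_j$ are bounded.

After conjugating and passing to a subsequence, $k_j\to k$ and $\sigma_j$ converges to a discrete faithful representation $\sigma$. Translation length is continuous, so $\ell_\sigma=k\ell_g$. By Lemma 1(ii), $\sigma$ satisfies (1), so it is Fuchsian by Theorem B. Hence $k>0$, and $k\ell_g$ is the length function of a hyperbolic metric on $\Sigma$. By the Otal–Croke theorem $g\in\mathscr T$, a contradiction. $\square$
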